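\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PT}{\textup{P}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\LOGCFL}{\textup{LOGCFL}}
\newcommand{\EXPTIME}{\textup{EXPTIME}}
\newcommand{\att}{\mathit{att}}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\lab}{\mathit{lab}}
\newcommand{\type}{\mathit{type}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\C}{\mathcal{C}}

\title[A Dichotomy for Parsing Context-Free Graph Languages]{A Dichotomy for Parsing \\ Context-Free Graph Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parsing a fixed context-free graph grammar can be NP-complete, and the known polynomial algorithms rely on sufficient conditions, such as connectedness together with bounded degree. We find the exact condition on the inputs. Let $\C$ be a class generated by a hyperedge replacement grammar. If deleting boundedly many nodes from members of $\C$ leaves boundedly many large pieces, then every hyperedge replacement grammar can be parsed on $\C$ in LOGCFL. Otherwise, some fixed grammar is NP-hard on $\C$. Deciding which case holds is EXPTIME-complete. For vertex replacement grammars, we prove a decidable dichotomy between P and NP-hardness in which flips take the place of node deletions. Both dichotomies extend to all classes definable in counting monadic second-order logic.

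For individual grammars, there is no such dichotomy unless P${}={}$NP: every nontrivial problem in NP is polynomial-time equivalent to parsing a fixed hyperedge replacement grammar. Each such grammar can be parsed in time $2^{O(n/\log n)}$, which is optimal under the Exponential Time Hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

There are two standard notions of a context-free grammar for graphs \cite{CE12,Eng97}:
\begin{itemize}
\item \emph{hyperedge replacement grammars} (HRGs), which generate classes of bounded tree-width, called HR languages;
\item \emph{vertex replacement} (VR) \emph{grammars}, which generate classes of bounded clique-width, called VR languages.
\end{itemize}
Unlike their counterparts for strings, both can generate \NP{}-complete languages \cite{AER86,LW87}. Pshenitsyn \cite{Psh25} recently settled the complexity of HRG membership when the grammar is a part of the input: it is \NP{}-complete or \EXPTIME{}-complete, depending on whether attachment nodes may repeat. Behind these worst-case results stands an older question: \emph{on which graphs can context-free grammars be parsed in polynomial time?} To make it precise, fix a grammar $\Gamma$ and a class $\C$.
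\begin{quote}
\textsc{Instance.} A member $H$ of $\C$.\\
\textsc{Question.} Does $H$ belong to $L(\Gamma)$?
\end{quote}

The classical answer for HRGs is due to Lautemann \cite{Lau90}. Parsing is polynomial if deleting a bounded number of nodes breaks an input of size $n$ into $O(\log n)$ pieces. For VR grammars, the classical condition is that the inputs are connected and of bounded degree \cite{Bra88,RW86}. Neither condition is necessary, and the second one excludes the dense graphs for which VR grammars were designed.

We give necessary and sufficient conditions, assuming $\PT\ne\NP$. Call a class \emph{tame} if, for every $k$, there is $m$ such that deleting $k$ nodes from one of its members leaves at most $m$ pieces of size greater than $m$. The number of small pieces is not restricted. Our main result (Theorems \ref{theorem:upper} and \ref{theorem:lower}) reads as follows.
\begin{quote}
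Let $\C$ be an HR language. If $\C$ is tame, then every HRG can be parsed on $\C$ in \LOGCFL{}. If $\C$ is not tame, then some HRG is \NP{}-hard on $\C$.
\end{quote}
Tameness of the language of a given HRG is decidable and \EXPTIME{}-complete (Theorem \ref{theorem:decide}). For VR grammars, we prove the analogous dichotomy between \PT{} and \NP{}-hardness (Theorem \ref{theorem:VR}). There, instead of deleting nodes, one complements the edges between some of boundedly many colour classes. Both results carry over to all classes definable in counting monadic second-order logic, CMSO (Corollary \ref{corollary:CMSO}). Table \ref{table:examples} lists some instances.

\begin{table}[h!]
\centering
\begin{tabular}{|l|c|l|}
\hline
Inputs & Grammars & Parsing \\ \hline\hline
connected graphs of bounded degree & HR & always in \LOGCFL{} \\ \hline
caterpillars & HR & always in \LOGCFL{} \\ \hline
trees & HR & can be \NP{}-hard \\ \hline
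2-connected series-parallel graphs & HR & can be \NP{}-hard \\ \hline\hline
threshold graphs & VR & always in \PT{} \\ \hline
cographs & VR & can be \NP{}-hard \\ \hline
\end{tabular}
\caption{Some instances of the two dichotomies.}
\label{table:examples}
\end{table}

The hardness halves require the most work. We cannot design the hard inputs, since they have to be found inside an arbitrary class that is not tame. Moreover, a grammar cannot be told which nodes to delete, so the reduction has to withstand every possible way of taking the input apart. Both difficulties are handled by a pumping lemma with two nested loops, which describes all but boundedly many of the large pieces under every small separator (Lemma \ref{lemma:pattern}).

One may ask why we classify classes of inputs rather than grammars. The reason is that single HR languages realise the complexity of every nontrivial problem in \NP{} (Theorem \ref{theorem:universal}). Unless $\PT=\NP$, some of them are therefore \NP{}-intermediate, and polynomial parsability of an HRG is undecidable. What can be determined for all HRGs at once is the worst-case running time: it is $2^{\Theta(n/\log n)}$ under the Exponential Time Hypothesis (Theorems \ref{theorem:subexp} and \ref{theorem:ETH}).

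\subsection*{Related Work}

The closest predecessor is \cite{Lau90}. Our algorithm for HRGs is Lautemann's, with small pieces counted instead of listed. Counting small components up to isomorphism was used by Bodlaender, Nederlof and van der Zanden \cite{BNZ16} to obtain a bound $2^{O(n/\log n)}$ for graph embedding problems, and Theorem \ref{theorem:subexp} applies their idea. The observation that freely permutable components cause \NP{}-hardness goes back to \cite{AER86,LW87}. Brandenburg \cite{Bra88} showed that the classical conditions are sharp in the sense that dropping any one of them admits an \NP{}-hard language; this does not classify the classes that violate them. Other polynomial algorithms restrict the grammar as well as, or instead of, the inputs \cite{BDES21,Dre93,DHM19,Vog91}.

Pumping contexts with idempotent connectivity types is a familiar method, used for tree-width and clique-width in \cite{BGP21,BP16}. Lemma \ref{lemma:smooth} is a variant of the description of sets of low cut-rank by flips due to Boja\'nczyk, Pilipczuk, Przybyszewski, Soko\l{}owski and Stamoulis \cite{BPPSS25}. The \EXPTIME{} lower bound in Theorem \ref{theorem:decide} is derived from the main reduction of \cite{Psh25}.

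\subsection*{Structure of the Paper}

Section \ref{section:preliminaries} fixes the terminology, and Section \ref{section:loops} contains the pumping arguments. The two halves of the dichotomy for HRGs are proved in Sections \ref{section:upper} and \ref{section:lower}. Section \ref{section:VR} treats VR grammars, and Section \ref{section:individual} deals with individual grammars. Section \ref{section:conclusion} lists some open questions.

\section{Preliminaries}\label{section:preliminaries}

Our notation for hypergraphs and HRGs is that of \cite{Psh25}; see also \cite{DKH97,Eng97}. A hyperedge $e$ has a label $\lab(e)$, a finite set $\type(\lab(e))$ of selectors, and a map $\att(e)$ from these selectors to nodes. A production $A\to D$ replaces an $A$-labelled hyperedge $e$ by $D$, gluing $\att(e)(s)$ to the external node $\ext_D(s)$ for each selector $s$. All alphabets are finite, and all languages are closed under isomorphism. We assume that members of a language have no external nodes, since these can be recorded by one more hyperedge.

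An HRG is in \emph{normal form} if
\begin{itemize}
\item in each right-hand side, the external function and the attachment functions of nonterminal hyperedges are injective;
\item each right-hand side has at most two nonterminal hyperedges;
\item each nonterminal occurs in a derivation of a terminal hypergraph.
\end{itemize}
An HRG with a nonempty language can be put into normal form in exponential time, with right-hand sides of polynomial size. Empty and chain productions can be removed too, after which derivations have length linear in the size of the derived hypergraph. See \cite[Proposition 3.13, Theorem 3.15]{Eng97} and the proof of \cite[Theorem 1]{Psh25}. We write $r$ for the largest number of selectors of a nonterminal.

\begin{definition}[Piece]
The \emph{elements} of a hypergraph $H$ are its nodes and hyperedges. A hyperedge is \emph{adjacent} to its attachment nodes. For a set $X$ of nodes, an \emph{$X$-piece} is a connected component of the graph formed by the elements outside $X$. Its \emph{neighbours} are the nodes of $X$ adjacent to it, and its \emph{size} is the number of its hyperedges.
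\end{definition}

\begin{definition}[Tame class]
A class $\C$ is \emph{tame} if, for every $k$, there is $m$ such that, for all $H\in\C$ and all sets $X$ of at most $k$ nodes, at most $m$ of the $X$-pieces of $H$ have size greater than $m$. Otherwise $\C$ is \emph{wild}.
\end{definition}

\begin{example}
Deleting $k$ nodes from a caterpillar leaves at most $k+1$ pieces of size greater than one, so caterpillars are tame. Trees are wild because of subdivided stars.
\end{example}

\begin{definition}[Parsing on a class]
A grammar $\Gamma$ is \emph{in \PT{} on $\C$} if $L(\Gamma)\cap\C=L\cap\C$ for some $L\in\PT$, and similarly for \LOGCFL{}. It is \emph{\NP{}-hard on $\C$} if an \NP{}-complete problem has a polynomial-time many-one reduction to $L(\Gamma)$ all of whose outputs lie in $\C$.
\end{definition}

\section{On Loops in Derivation Trees}\label{section:loops}

Fix an HRG $\Gamma$ in normal form with start symbol $S$. We call the vertices of a derivation tree \emph{steps}. Every element of the derived hypergraph is \emph{born} at one step. A step \emph{receives} the at most $r$ attachment nodes of the hyperedge it rewrites. A hyperedge is attached only to nodes that are born at, or received by, the step where it is born.

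\begin{definition}[Context]
A \emph{context} $s$ from $A$ to $B$ is a derivation tree starting from $A$ in which one leaf, the \emph{hole}, is an unexpanded $B$. Let $H(s)$ be the derived hypergraph without its $B$-labelled hyperedge. The \emph{top nodes} are its external nodes, and the \emph{bottom nodes} are the attachment nodes of the removed hyperedge. Together they form the \emph{interface}. A \emph{through node} is both a top and a bottom node.

A \emph{piece of $s$} is an $X$-piece of $H(s)$, where $X$ is the interface. It is \emph{closed} if all its neighbours are through nodes. The product $st$ is obtained by putting $t$ into the hole of $s$.
\end{definition}

\begin{definition}[Signature]
A \emph{link} is a path between interface nodes with no inner element in the interface. The \emph{signature} of a context from $A$ to $B$ records $A$, $B$, which top and bottom selectors name the same node, and which pairs of interface nodes are joined by a link. A context $e$ from $A$ to $A$ is \emph{idempotent} if $ee$ and $e$ have the same signature.
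\end{definition}

There are finitely many signatures, and the signature of $st$ is determined by those of $s$ and $t$. Replacing a context inside a derivation tree by one with the same signature does not affect connectivity between its interface nodes and the elements outside it, even after some of these have been deleted. An idempotent partial injection is a partial identity, so each through node of an idempotent context has the same selector at the top and at the bottom.

We use two elementary facts.
\begin{itemize}
\item[(R)] For each $j$, every sufficiently long product of contexts contains $j$ consecutive nonempty subproducts with the same idempotent signature. This is Ramsey's theorem, with intervals coloured by signatures.
\item[(B)] Suppose that some hyperedges are marked. Given a root-to-leaf branch, call one of its steps \emph{active} if a marked hyperedge is born at this step or in its subtree off the branch. If sufficiently many hyperedges are marked, some branch has any prescribed number of active steps. Indeed, always descend to the child with more marks. The number of marks below changes only at active steps, and there it drops from $N$ to at least $N/2-O(1)$.
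\end{itemize}
A stretch of a branch, together with the subtrees hanging off it, is a context, which we call a \emph{segment}.

Consider a product $e_1\cdots e_j$ of contexts with the same idempotent signature. All factors have the same set $W$ of through nodes. Let $I_0$ consist of the top nodes of $e_1$ outside $W$, and let $I_i$ consist of the bottom nodes of $e_i$ outside $W$. The sets $I_0,\dots,I_j$ are pairwise disjoint; we call them \emph{levels}.

\begin{lemma}\label{lemma:crossing}
Each piece $K$ of $e_1\cdots e_j$ either meets at most one level, and hence lies within two consecutive factors, or contains a node of $I_1$ and has a neighbour in $I_j$.
\end{lemma}
\begin{proof}
Suppose that $K$ meets two levels. A shortest path in $K$ between different levels is a link of some $e_i$, where $1<i<j$. Say it joins the top selector $p$ to the bottom selector $p'$. The products $e_2\cdots e_i$ and $e_i\cdots e_j$ have the signature of $e_i$, so both have a link from $p$ to $p'$. The first one connects $K$ to $I_1$, and the second one leads from $K$ to $I_j$.
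\end{proof}

\begin{lemma}\label{lemma:criterion}
The following are equivalent.
\begin{enumerate}
\item $L(\Gamma)$ is wild.
\item Idempotent contexts have closed pieces of unbounded size.
\item Contexts from a nonterminal to itself have pieces of unbounded size each of whose neighbours is named by one and the same selector at the top and at the bottom.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly, (2) implies (3). Given $s$ and a piece as in (3), a derivation tree containing $s^m$ yields $m$ copies of the piece, all with the same at most $r$ neighbours. Thus (3) implies (1).

Assume (1), and let $k$ witness wildness. Take $H\in L(\Gamma)$ and a set $X$ of at most $k$ nodes with more than $N$ pieces of size greater than $N$. Mark one hyperedge in each of these pieces, and choose a branch as in (B). The \emph{position} of an element is the last step of the branch on the path from the root to its birthplace. We obtain $\ell$ large pieces whose marked hyperedges have distinct positions, where $\ell\to\infty$ as $N\to\infty$.

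The \emph{span} of an element consists of its position and the steps of the branch that receive it. Spans are intervals, and adjacent elements have intersecting spans. Hence the span of a piece, defined as the union of the spans of its elements, is an interval. If it contains two consecutive steps, then the lower step receives a node of the piece. So each step lies in at most $2r+1$ of our $\ell$ spans, and at least $\ell/(2r+1)$ of them are pairwise disjoint. Cut the branch into consecutive segments, each containing one of these disjoint spans, and discard the last one. Each segment contains a large piece, and this piece avoids its interface.

At most $2k$ segments contain an endpoint of the span of a node of $X$. Take a long sequence of consecutive segments without such endpoints. A neighbour of a piece in one of these segments belongs to $X$, and its span meets that segment. The span therefore extends beyond both ends of the sequence, so the neighbour is a through node of the whole sequence. By (R), for large $N$, some subproduct is idempotent. It has a closed piece of size greater than $N$.
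\end{proof}

The next lemma is our main tool. It also controls the pieces that arise when the ``wrong'' nodes are deleted.

\begin{lemma}\label{lemma:pattern}
Let $L(\Gamma)$ be wild. There are a context $x$ from $S$ to some $A$, a derivation tree $y$ from $A$, contexts $f(n)$ from $A$ to $A$ $(n\ge0)$ with a common idempotent signature, and integers $q\ge1$, $a_j\ge1$, $b_j\ge0$ $(1\le j\le q)$ with the following properties.
\begin{itemize}
\item[(a)] $f(n)$ is obtained from $f(0)$ by inserting $\alpha^n$ at a fixed place, for a fixed context $\alpha$.
\item[(b)] $f(n)$ has distinct closed pieces $P_1(n),\dots,P_q(n)$, and $P_j(n)$ has size $a_jn+b_j$. The piece $P_j(n)$ consists of a fixed set of elements born outside $\alpha^n$ and of the $n$ copies of a fixed set of elements born in $\alpha$. Its nodes are named by the same selectors at both ends of each copy of $\alpha$.
\item[(c)] Let $H(\vec n)$ be derived by $x\,f(n_1)\cdots f(n_m)\,y$. For every $k$, there is $c$ such that, for all $\vec n$ and all sets $X$ of at most $k$ nodes, all but at most $c$ of the $X$-pieces of $H(\vec n)$ of size greater than $c$ are among the pieces $P_j(n_i)$ of the factors.
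\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:criterion}, take an idempotent context $e$ from $A$ to $A$ with a sufficiently large closed piece $P$. Mark the hyperedges of $P$ and apply (B) to $e$. At most one step of the branch has the hole of $e$ in its subtree off the branch. Avoiding this step and applying (R), we find consecutive segments $\beta_0,\beta,\alpha,\gamma$ with the same idempotent signature, each containing a hyperedge of $P$.

Let $e(n)$ be $e$ with $\alpha$ replaced by $\alpha^n$; it has the signature of $e$. Put
\[
f(n)=e\cdot e(n)\cdot e,
\]
and choose any $x$ and $y$. This gives (a). Call $\beta\alpha^n\gamma$ the \emph{run} of $f(n)$. Let $O$ consist of the interface of the run and all elements of $H(f(n))$ not born in the run. This set does not depend on $n$, and it contains the set $Z$ of through nodes of $f(n)$. Below, ``bounded'' means bounded independently of $n$, $\vec n$ and $X$.

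\emph{Closed pieces.} These are the components of $H(f(n))-Z$ that contain no interface node of $f(n)$. Connectivity between elements of $O$ in $H(f(n))-Z$ depends only on the signature of the run, hence not on $n$. Consider a level between two factors of the run. The part of the run above it and the part below it both have the signature of $\alpha$. Therefore, whether its node with a given selector is connected to a given element of $O$ depends neither on the level nor on $n$. Any other element of the run can reach $O$ only via the interface of its own factor. Consequently, every component that meets $O$ has the form described in (b), and whether it is closed does not depend on $n$.

Let $P_1(n),\dots,P_q(n)$ be the closed components that meet $O$ and contain a hyperedge in each copy of $\alpha$. The component containing $P$ for $n=1$ is one of them, so $q\ge1$, and (b) holds. The other closed components that meet $O$ have bounded size. A component that misses $O$ is a piece of the run with all its neighbours in $Z$. The last level of the run is born in the run, so it is disjoint from $Z$. By Lemma \ref{lemma:crossing}, such a component has bounded size too.

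\emph{The class of all $H(f(n))$ is tame.} Let $X$ have at most $k$ nodes. At most $|O|$ of the $X$-pieces meet $O$. Any other one lies in a piece $K$ of the run. By Lemma \ref{lemma:crossing}, $K$ has bounded size unless it is one of at most $r$ pieces that meet $I_1$. An $X$-piece inside such a $K$ either equals $K$ or is adjacent to a node of $X\cap K$. Each node of $K$ belongs to at most two factors of the run and thus has bounded degree. So there are boundedly many such $X$-pieces.

\emph{Proof of \textup{(c)}.} Call the factors $f(n_i)$ \emph{blocks}. They all share the set $Z$. A block is \emph{exceptional} if it contains a node of $X\setminus Z$; there are at most $2k$ such blocks. Boundedly many $X$-pieces contain an element of $H(x)$, an element of $H(y)$, or an interface node of an exceptional block. By the previous paragraph, boundedly many of the remaining large pieces lie inside exceptional blocks.

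Any other $X$-piece $K$ avoids $Z$ and has all its neighbours in $Z$. It is therefore a closed piece of $f(n_1)\cdots f(n_m)$. Apply Lemma \ref{lemma:crossing} to the $3m$ factors $e,e(n_1),e,e,\dots,e$. It shows that $K$ meets at most one level. If this level separates two blocks, then $K$ lies within two copies of $e$ and has bounded size. Otherwise $K$ is a closed piece of one block, so it has bounded size or is some $P_j(n_i)$.
\end{proof}

\begin{corollary}\label{corollary:thin}
An HR language that contains, up to isomorphism, at most one hypergraph with any given number of hyperedges is tame.
\end{corollary}
\begin{proof}
Suppose that it is wild, and let $m=t^2$. The hypergraphs $H(1,\dots,1)$ and $H(t,\dots,t,0,\dots,0)$, with $t$ entries equal to $t$, have equally many hyperedges. Deleting at most $r$ nodes from the second one can leave $t$ pieces of size at least $t$. For large $t$, this is impossible in the first one by (c).
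\end{proof}

\section{Upper Bounds}\label{section:upper}

One recurrence yields the following two results.

\begin{theorem}\label{theorem:upper}
If $\C$ is tame, then every HRG is in \LOGCFL{} on $\C$. In particular, every tame HR language belongs to \LOGCFL{}.
\end{theorem}

\begin{theorem}\label{theorem:subexp}
For every HRG $\Gamma$, membership of a hypergraph with $n$ elements in $L(\Gamma)$ is decidable in time $2^{O(n/\log n)}$.
\end{theorem}

Let $\Gamma$ be in normal form, without empty and chain productions, and let $k$ bound the number of nodes in a right-hand side. Let $H$ be a nonempty input. An \emph{item} is a triple $(A,\xi,\mathcal U)$, where $\xi$ is an injection from $\type(A)$ to the nodes of $H$ and $\mathcal U$ is a set of $\ran(\xi)$-pieces. It describes the hypergraph $H[\xi,\mathcal U]$ formed by $\ran(\xi)$ and these pieces, with external function $\xi$. The item is \emph{true} if $A$ derives $H[\xi,\mathcal U]$. We need to evaluate the item consisting of $S$, the empty map and all components of $H$.

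An item $(A,\xi,\mathcal U)$ is true iff one can choose a production $A\to D$, an injection $\eta$ from the nodes of $D$ to those of $H[\xi,\mathcal U]$ with $\eta\circ\ext_D=\xi$, and a distribution of the $\ran(\eta)$-pieces lying in $H[\xi,\mathcal U]$ among the hyperedges of $D$ such that
\begin{itemize}
\item each terminal $e$ gets one piece, namely, a single hyperedge with label $\lab(e)$ and attachment function $\eta\circ\att(e)$;
\item each nonterminal $e$ gets a set $\mathcal U_e$ of pieces whose neighbours lie in the range of $\eta\circ\att(e)$, and $(\lab(e),\eta\circ\att(e),\mathcal U_e)$ is true.
\end{itemize}
Indeed, the parts derived from different hyperedges of $D$ meet only in nodes of $D$, so each of them is a union of such pieces.

Fix a threshold $m$, and call a piece \emph{small} if its size is at most $m$. Two small $X$-pieces are \emph{equivalent} if they are isomorphic by a map that fixes $X$ pointwise. Exchanging them is an automorphism of $H$. Hence a set of $X$-pieces can be represented by a \emph{code}: the list of its large pieces and the number of its small pieces in each equivalence class. A code stands for the set that takes from each class the first pieces in the input order. The truth of an item depends only on $A$, $\xi$ and the code. Likewise, it suffices to give a distribution by one code for each hyperedge of $D$.

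\begin{proof}[Proof of Theorem \ref{theorem:upper}]
Choose $m$ for $k$ by tameness. Undirected connectivity is in logarithmic space \cite{Rei08}, so we can check in logarithmic space that each set of at most $k$ nodes leaves at most $m$ large pieces. We reject if this fails.

There are boundedly many equivalence classes, so a code takes $O(\log n)$ bits. An alternating machine stores a coded item and guesses a production, $\eta$ and a coded distribution. It checks them, computes the codes of the new items, and branches universally to these. All this takes logarithmic space. As derivations have linear length, an accepted input has an accepting computation tree of polynomial size. Such machines accept only languages in \LOGCFL{} \cite{Ruz80}. The machine accepts only members of $L(\Gamma)$, and it accepts all those that lie in $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:subexp}]
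Members of $L(\Gamma)$ have bounded tree-width. Hypergraphs of bounded tree-width with boundedly many external nodes have derivations of linear length in a fixed HRG. Hence, if $H\in L(\Gamma)$, the small pieces for each set of at most $k$ nodes fall into $2^{O(m)}$ classes. Take $m=\lfloor\varepsilon\log n\rfloor$, with $\varepsilon>0$ so small that this is at most $\sqrt n$ for large $n$. Compute the classes by brute force, and reject if there are more.

There are at most $n/m$ large pieces. So there are $2^{O(n/m)}n^{O(\sqrt n)}=2^{O(n/\log n)}$ coded items and coded distributions. The true items form the least solution of the recurrence, which is found in time polynomial in this number.
\end{proof}

\section{Lower Bounds}\label{section:lower}

We now show that tameness cannot be weakened, and that it can be tested.

\begin{theorem}\label{theorem:lower}
If $\C$ is a wild HR language, then some HRG is \NP{}-hard on $\C$.
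\end{theorem}

\begin{theorem}\label{theorem:decide}
Deciding whether a given HRG generates a tame language is \EXPTIME{}-complete.
\end{theorem}

Numerical matching with target sums is \NP{}-complete in the strong sense \cite[problem SP17]{GJ79}:
\begin{quote}
\textsc{Instance.} Positive integers $u_i,v_i,w_i$ $(1\le i\le t)$, written in unary.\\
\textsc{Question.} Are there permutations $\pi,\pi'$ such that $u_{\pi(i)}+v_{\pi'(i)}=w_i$ for all $i$?
\end{quote}
Represent an instance by the multiset $I$ of the numbers $4t+3$, $4u_i$, $4v_i+1$ and $4w_i+2$. A \emph{certificate} is a multiset consisting of one number $4s+3$ and $s$ triples of the form $4u,\ 4v+1,\ 4(u+v)+2$, for some $s\ge0$. If the answer is positive, then $I$ is a certificate. Conversely, if $I$ contains a certificate, then $s=t$, and the answer is positive.

\begin{proof}[Proof of Theorem \ref{theorem:lower}]
Apply Lemma \ref{lemma:pattern} to a grammar for $\C$, and take $c$ from (c) for $k=r$. Let $(a,b)=(a_1,b_1)$, and let $\mu$ be the number of indices $j$ with $(a_j,b_j)=(a,b)$. Choose $n_0\ge2$ so that the numbers $a_jn_0+b_j$ exceed $c$ and are distinct for distinct pairs $(a_j,b_j)$. Choose $Q$ larger than all these numbers, and put
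\[
\nu(z)=n_0+Qz,\qquad g=c+1.
\]
Reducing modulo $Q$, we see that $a_j\nu(z')+b_j=a\nu(z)+b$ holds only if $(a_j,b_j)=(a,b)$ and $z'=z$.

The reduction maps $I$ to $H_I=H(\vec n)$, where $\vec n$ lists $\nu(z)$ exactly $g$ times for each occurrence of $z$ in $I$. This member of $\C$ is computable in polynomial time. By (c), for every $z$ and every set $X$ of at most $r$ nodes,
\begin{equation}\label{equation:count}
\text{$H_I$ has at most $g\mu\cdot\mult_I(z)+c$ $X$-pieces of size $a\nu(z)+b$,}
\end{equation}
where $\mult_I(z)$ is the multiplicity of $z$ in $I$.

Let $Z$ be the set of through nodes of $f(n)$. Let $D(n)$ consist of $Z$ and the $\mu$ pieces $P_j(n)$ with $(a_j,b_j)=(a,b)$. A \emph{remainder} is any $H(\vec n)$ with these pieces removed from every block. Define $L$ as the set of hypergraphs obtained as follows: take any remainder and any certificate, and, for each occurrence of $z$ in the certificate, glue $g$ copies of $D(\nu(z))$ to the remainder along $Z$.

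\emph{$L$ is an HR language.} By (a) and (b), remainders are generated by the productions in $x$, $y$, $f(0)$ and $\alpha$ with fixed sets of elements removed. When $x$ is generated, we add one nonterminal hyperedge on $Z$, which will produce the certificate.

Again by (a) and (b), $D(n)$ is built by laying down a fixed initial hypergraph, extending it $n$ times by a fixed hypergraph $M$, and closing it off. Only boundedly many nodes are open at any time. So a single nonterminal hyperedge can hold $Z$ and the open nodes of a fixed number of unfinished copies, and a production can extend each of them by a prescribed number of copies of $M$.

The certificate nonterminal opens $g$ copies and extends them $\nu(3)$ times. It then repeats the following any number $s$ of times: extend each copy $4Q$ times, and create a new nonterminal hyperedge on $Z$ for one triple. The latter opens three groups of $g$ copies, extended $\nu(0)$, $\nu(1)$ and $\nu(2)$ times respectively. It has two loops. One extends the first and third groups $4Q$ times, and the other extends the second and third groups $4Q$ times. In the end, all copies are closed off. This generates exactly $L$.

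\emph{Correctness.} If $I$ is a positive instance, then it is a certificate, and $H_I\in L$. Conversely, let $H_I\in L$ by virtue of a certificate $I'$. Then $H_I$ has a set $X$ of at most $r$ nodes that leaves at least $g\mu\cdot\mult_{I'}(z)$ pieces of size $a\nu(z)+b$, for each $z$. Since $g\mu>c$, \eqref{equation:count} gives $\mult_{I'}(z)\le\mult_I(z)$. Thus $I$ contains a certificate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:decide}]
For the upper bound, pass to normal form and test condition (3) of Lemma \ref{lemma:criterion}. Try each nonterminal $A$ and each $Z\subseteq\type(A)$. We build a context-free string grammar that guesses a context from $A$ to $A$ and a set $P$ of its elements, and that emits one letter for each hyperedge of $P$. The nonterminal used at a step records
\begin{itemize}
\item the nonterminal of the HRG, and whether the hole lies below;
\item which received nodes are the top nodes named by $Z$, together with their names, and which received nodes belong to $P$;
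\item how the latter are connected in $P$ by hyperedges born at or below the step;
\item whether a whole component of $P$ is born at or below the step.
\end{itemize}
With these data, one checks locally that $P$ has exactly one component and avoids the interface, that all elements adjacent to $P$ lie in $P$ or are named by $Z$, and that the nodes named by $Z$ reach the hole under the same selectors. The string grammar has exponential size in terms of the original HRG. Condition (3) holds iff one of these grammars has an infinite language, which is testable in time polynomial in their size.

For the lower bound, the proof of \cite[Theorem 3]{Psh25} shows the following problem to be \EXPTIME{}-hard: given an HRG $\Gamma$ that generates no graphs other than the string graphs of $\mathsf{xy}$ and $\mathsf{yx}$, decide whether it generates that of $\mathsf{yx}$. Construct an HRG that generates a path $v_1\dots v_m$ and attaches the start symbol of $\Gamma$ to each pair $(v_i,v_i')$, with $v_i'$ a fresh node. Turn $\mathsf x$ into a nonterminal that produces an arbitrary nonempty path, and $\mathsf y$ into a nonterminal that disappears without gluing its two nodes.

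An occurrence of $\mathsf{xy}$ yields a path hanging from $v_i$ and an isolated node. If only $\mathsf{xy}$ is available, then all edges lie in one component of maximum degree at most three, so the language is tame. An occurrence of $\mathsf{yx}$ yields an arbitrarily long path that is a component of its own. If it is available, the language is wild.
\end{proof}

\section{Vertex Replacement Grammars}\label{section:VR}

In this section, graphs are simple, undirected and vertex-labelled. A \emph{VR grammar} has a finite set $\Pi$ of \emph{ports} and productions of two kinds. A production $A\to(a,p)$ creates one vertex with label $a$ and port $p$. A production $A\to B\otimes C$ comes with a relation $R\subseteq\Pi^2$ and maps $\rho_1,\rho_2:\Pi\to\Pi$. It takes the disjoint union of two graphs, joins $u$ in the first to $v$ in the second iff the pair of their ports is in $R$, and then changes the ports in the two graphs by $\rho_1$ and $\rho_2$. Ports are forgotten at the end. This is a standard normal form, and the resulting class of VR languages is closed under monadic second-order (MSO) transductions \cite{CE12}.

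\begin{definition}[Flip]
Colour the vertices of $G$ with $k$ colours, and choose a symmetric relation $F$ on the colours. Complementing the adjacency of all pairs of vertices whose colours are related by $F$ gives a \emph{$k$-flip} of $G$. A class is \emph{flip-tame} if, for every $k$, there is $m$ such that each $k$-flip of each of its members has at most $m$ components with more than $m$ vertices.
\end{definition}

\begin{example}
Suppose that a $k$-flip of $G$ has more than $k^2$ components containing an edge. Then two of them contain edges $uv$ and $u'v'$ with the same pair of colours. In $G$, the pairs $uv,vu',u'v',v'u$ alternate between edges and non-edges. Threshold graphs have no such cycle, so they are flip-tame.
\end{example}

\begin{theorem}\label{theorem:VR}
If $\C$ is flip-tame, then every VR grammar is in \PT{} on $\C$. If $\C$ is a VR language that is not flip-tame, then some VR grammar is \NP{}-hard on $\C$. It is decidable whether a given VR grammar generates a flip-tame language.
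\end{theorem}

\subsection{The Algorithm}

Group the vertices of a set $U\subseteq V(G)$ into \emph{classes} according to their neighbourhoods outside $U$. Call $U$ \emph{$k$-smooth} if it has at most $k$ classes.

\begin{lemma}\label{lemma:smooth}
For every $k$, there are $k'$ and a polynomial-time algorithm that, given $G$, lists $k'$-flips of $G$ so that every $k$-smooth set is a union of components of a listed flip.
\end{lemma}
\begin{proof}
Let $U$ be $k$-smooth. Pick one vertex from each class of $U$ and from each of the at most $2^k$ classes of its complement. Colour every vertex by its neighbours among the picked ones. The colour of $u\in U$ determines its class, and the colour of $v\notin U$ determines to which classes of $U$ it is adjacent. So there is a $0$--$1$ function $\psi$ on ordered pairs of colours that gives the adjacency of $u\in U$ and $v\notin U$.

Suppose that $\psi(C,D)=1$ and $\psi(D,C)=0$ for colour classes $C,D$. Each vertex of $C\cap U$ is adjacent to all of $D\setminus U$, and each vertex of $C\setminus U$ has no neighbour in $D\cap U$. Put $s=|D\setminus U|$. If some vertex of $C$ has exactly $s$ neighbours in $D$, then these neighbours form $D\setminus U$. Otherwise, $C\cap U$ consists of the vertices of $C$ with more than $s$ neighbours in $D$. Either way, the intersection of $U$ with one of $C,D$ is among linearly many sets computable from the colouring.

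Refine the colouring by one such intersection for each pair on which $\psi$ is not symmetric. For any two refined colours, all pairs that have these colours and are separated by $U$ now have the same adjacency. Indeed, either $\psi$ is symmetric on the original colours, or one of the two refined colours lies on one side of $U$. Hence some flip along the refined colouring has no edge leaving $U$. The algorithm tries all of the polynomially many choices.
\end{proof}

\begin{proof}[Proof of the first claim of Theorem \ref{theorem:VR}]
Let $k=|\Pi|$ and $G\in\C$. If $U$ is $k$-smooth, then each $k'$-flip of $G[U]$ extends to a $(kk'+2^k)$-flip of $G$ with no edge leaving $U$. So there is a constant $m$ such that all these flips have at most $m$ components with more than $m$ vertices. The algorithm rejects if it ever meets a violation of this bound.

Apply Lemma \ref{lemma:smooth} to $G[U]$. In a listed flip, call two components with at most $m$ vertices equivalent if they are isomorphic by a map that preserves labels, colours and the classes of $U$. Exchanging them is an automorphism of $G$ that preserves $U$ and its classes. Let $\mathcal N(U)$ consist of the unions of components of listed flips that take the first few members of each equivalence class and any set of large components. This family has polynomial size. Every $k$-smooth set of $G[U]$ is mapped into it by an automorphism as above, which can be computed from the set.

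An \emph{item} is a triple $(A,U,h)$, where $U$ is nonempty and $k$-smooth and $h$ is a partial map from ports to classes of $U$. It is \emph{true} if $A$ derives a graph with an isomorphism onto $G[U]$ that sends each vertex with port $p$ into $h(p)$. Items with $|U|=1$ are evaluated directly. For $|U|>1$, the item is true iff there are a production $A\to B\otimes C$, a partition of $U$ into $U_1,U_2$, and true items $(B,U_1,h_1)$, $(C,U_2,h_2)$ such that, for all ports in the domains of $h_1$ and $h_2$,
\begin{itemize}
\item $h_i(p)\subseteq h(\rho_i(p))$;
\item $h_1(p)$ is adjacent to $h_2(p')$ iff $(p,p')\in R$.
\end{itemize}
Here we use that each class of $U_i$ lies in a class of $U$, and that a class of $U_1$ is completely adjacent or completely non-adjacent to a class of $U_2$. This makes the condition sufficient. It is necessary because vertices that have the same port in the $i$-th subderivation have the same neighbours outside $U_i$.

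We evaluate only the items with $U\in\mathcal N(V(G))$, in order of increasing $|U|$. It suffices to try the partitions with $U_1\in\mathcal N(U)$. Each of the two smaller items is looked up after moving it into $\mathcal N(V(G))$ by an automorphism. Finally, $G$ is generated iff some item $(S,V(G),h)$ is true.
\end{proof}

\subsection{Hardness}

We say that a family of graphs has \emph{many large components} if, for every $m$, one of them has more than $m$ components with more than $m$ vertices. The following lemma makes Section \ref{section:loops} applicable.

\begin{lemma}\label{lemma:star}
From a VR grammar $\Gamma$, one can construct an HRG $\Gamma^\star$ whose derivation trees are annotated derivation trees of $\Gamma$, each tree of $\Gamma$ having an annotation. If a tree derives $G$, then its annotated version derives one node for each component of $G$ and, for each vertex, one unary hyperedge, born at the same leaf and attached to the node of its component. The grammar $\Gamma^\star$ can be taken in normal form, and $L(\Gamma^\star)$ is wild iff $L(\Gamma)$ has many large components.
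\end{lemma}
\begin{proof}
Call a component \emph{open} at a step if some, but not all, of its vertices are born at or below it. An open component contains all vertices that have a certain port at this step, so there are at most $|\Pi|$ of them. Annotate each step by numbering its open components and recording which of them and of those open at its children coincide. Correct annotations are MSO-definable and so form a regular tree language. Let a step receive the nodes of its open components, and let the node of a component be born at the lowest step whose subtree creates all its vertices. For the last claim, note that a piece of size at least two is a whole component.
\end{proof}

We still have to prevent a grammar from finding unintended components by using an unintended flip. To this end, we construct a flip that reveals essentially all the large components at once.

Let $s$ be a context of a VR grammar. It induces a map $\rho_s$ from the ports at the hole to the ports at the root. The \emph{type} of a vertex $v$ born in $s$ is the pair $(p(v),T(v))$, where $p(v)$ is its port at the root and $T(v)$ is the set of ports at the hole to which it gets joined. Let $\theta(s)$ consist of $\rho_s$ and the set of types occurring in $s$. Then $\theta(st)$ is determined by $\theta(s)$ and $\theta(t)$, so $\theta$ takes values in a finite monoid.

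Let $G$ be derived by $x\,e_1\cdots e_m\,y$, where $m\ge3$ and all $\theta(e_i)$ are equal to the same idempotent, with map $\rho$. Let the \emph{blocks} $B_0,\dots,B_{m+1}$ be the sets of vertices born in these $m+2$ factors. Put $T(v)=\emptyset$ on $B_{m+1}$. Tag the types in $B_0$ and in $B_{m+1}$ so that they occur in no other block. There are at most $k_0=3|\Pi|2^{|\Pi|}$ types.

For $i<j$, vertices $u\in B_i$ and $v\in B_j$ are adjacent iff $\rho^{j-i-1}(p(v))\in T(u)$. Since $\rho$ is idempotent, this depends only on the two types, their order, and whether $j=i+1$. Call $u,v$ \emph{far} if $j\ge i+2$. The \emph{canonical flip} $G^*$ colours the vertices by their types and flips a pair of types iff all far pairs of vertices with these types are adjacent. The flipped pairs depend only on $x$, $y$ and the common value $\theta(e_i)$.

\begin{lemma}\label{lemma:canonical}
For every $\ell$, there is $c$, depending only on $\ell$ and $\Pi$, with the following property. For each $\ell$-flip $G'$ of $G$, there is a set $J$ of at most $c$ indices such that all but at most $c$ components of $G'$ are components of $G^*$ or lie in a single block $B_i$ with $i\in J$.
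\end{lemma}
\begin{proof}
The \emph{shade} of a vertex consists of its type and its colour in the flip $G'$. For each shade, choose a \emph{witness} of this shade in the first block and in the last block where it occurs. Let $J$ consist of the indices at distance at most one from a block containing a witness.

Discard the components of $G'$ that contain a witness. Discard also those with an edge between $B_i$ and $B_{i+1}$, where $i$ or $i+1$ is in $J$. For each $i$, such edges form complete bipartite graphs between shades, so boundedly many components are discarded.

Let $K$ be a remaining component. No $u\in K$ has a far neighbour $v$ in $G'$, for then $u$ would also be adjacent to the first or the last witness of the shade of $v$. Thus, if $K$ meets $B_i$ with $i\in J$, then $K\subseteq B_i$.

Otherwise, let $u\in K\cap B_i$ with $i\notin J$. All witnesses are far from $u$, so $1\le i\le m$, and none of them is adjacent to $u$ in $G'$. We claim that $u$ has no far neighbour in $G^*$. Consider a type $\tau$. If $\tau$ is tagged, then it occurs on one side of $u$ only, and the claim for vertices of type $\tau$ follows from the definition of $G^*$. If $\tau$ is not tagged, it occurs in $B_i$. The shade of such an occurrence has witnesses on both sides of $u$. They have the same colour, so $u$ is adjacent in $G$ to both or to neither. Hence far adjacency between the type of $u$ and $\tau$ is the same in both orders, and $G^*$ removes it.

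Now let $v\ne u$, and let $w$ be a witness of the shade of $v$. The pair $uw$ is a non-edge in both $G'$ and $G^*$. So the two flips treat $uw$ in the same way, and therefore they treat $uv$ in the same way. Every vertex of $K$ thus has the same neighbours in $G'$ and in $G^*$, which makes $K$ a component of $G^*$.
\end{proof}

\begin{lemma}\label{lemma:oneloop}
If $\theta(\alpha)$ is idempotent, then the graphs $G_n$ derived by $x\,\alpha^n y$ form a flip-tame class.
\end{lemma}
\begin{proof}
The blocks have bounded size. By Lemma \ref{lemma:canonical}, all but boundedly many large components of an $\ell$-flip of $G_n$ are components of $G_n^*$. The graphs $G_n^*$, $n\ge3$, form a VR language with at most one graph of each order. By Lemma \ref{lemma:star} and Corollary \ref{corollary:thin}, it does not have many large components.
\end{proof}

\begin{lemma}\label{lemma:maximal}
Suppose that $\C=L(\Gamma)$ is not flip-tame. There are a VR language $\C^*$ of graphs coloured with $k_0$ colours and a symmetric relation $F$ on these colours such that
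\begin{itemize}
\item[(i)] flipping a member of $\C^*$ by $F$ and erasing the colours gives a member of $\C$;
\item[(ii)] $\C^*$ has many large components;
\item[(iii)] for every $\ell$, there is $c$ such that, in each $\ell$-flip of each $G^*\in\C^*$, all but at most $c$ components with more than $c$ vertices are components of $G^*$.
\end{itemize}
\end{lemma}
\begin{proof}
For some $k$ and some fixed relation on $k$ colours, the corresponding flips of members of $\C$ have many large components. They are generated by a grammar that imitates $\Gamma$, guesses the colours at the leaves, and stores them in the ports. Apply Lemmas \ref{lemma:star} and \ref{lemma:pattern} to this grammar, and erase the annotations and colours. We obtain $x,y,f(n),\alpha$ for $\Gamma$ with the following property. If all $n_i\ge2$, then the graph derived by $x\,f(n_1)\cdots f(n_m)\,y$ has a $k$-flip in which, for each $i$, a component with at least $n_i$ vertices lies inside the factor $f(n_i)$.

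Choose $\omega\ge2$ so that all $\omega$-th powers in the monoid of $\theta$ are idempotent. The value $\theta(f(\omega n))$ is determined by $\theta(\alpha^{\omega n})$, so it is the same for all $n\ge1$. The contexts $e(n)=f(\omega n)f(\omega)^{\omega-1}$, $n\ge1$, therefore have a common idempotent value of $\theta$. Let $\C^*$ consist of the canonical flips, coloured by types, of the graphs derived by $x\,e(n_1)\cdots e(n_m)\,y$ with $m\ge3$. These trees can be marked so as to form a regular set on which types are MSO-definable. Hence $\C^*$ is a VR language, and (i) holds.

For (ii), apply Lemma \ref{lemma:canonical} to the $k$-flips above. All but boundedly many blocks contain a component of $G^*$ with at least $n_i$ vertices.

For (iii), note that an $\ell$-flip of $G^*$ is an $\ell k_0$-flip of $G$. By Lemma \ref{lemma:canonical}, it remains to bound the number of large components that lie inside one block. The blocks $B_0$ and $B_{m+1}$ have bounded size. Any other graph $G[B_i]$ is obtained from the graph derived by $x\,e(n_i)\,y$ by deleting boundedly many vertices. A flip with boundedly many more colours can isolate these vertices. So the bound follows from Lemma \ref{lemma:oneloop}, applied to the loop $\alpha^\omega$.
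\end{proof}

\begin{proof}[Proof of the remaining claims of Theorem \ref{theorem:VR}]
Let $\C$ be a VR language that is not flip-tame. By (ii), we can apply Lemmas \ref{lemma:star} and \ref{lemma:pattern} to a grammar for $\C^*$. This gives graphs $G^*(\vec n)\in\C^*$ that have, for $n_i\ge2$, components $P_j(n_i)$ with $a_jn_i+b_j$ vertices. Let $G(\vec n)\in\C$ be obtained from $G^*(\vec n)$ as in (i). A $k_0$-flip of $G(\vec n)$ is a $k_0^2$-flip of $G^*(\vec n)$. Combining (iii) with Lemma \ref{lemma:pattern}(c) for $X=\emptyset$, we obtain $c$ such that, in every such flip, all but $c$ components with more than $c$ vertices are among the $P_j(n_i)$.

Starting from this $c$, define $a,b,\mu,\nu,g$ and the sequence $\vec n$ for an instance $I$ as in the proof of Theorem \ref{theorem:lower}. Put $G_I=G(\vec n)$. Then \eqref{equation:count} holds for the components of every $k_0$-flip of $G_I$.

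Let $D(n)$ be the coloured graph formed by the $\mu$ selected components, and let a remainder be any $G^*(\vec n)$ with these components removed from every factor. Let $L^*$ consist of the disjoint unions of a remainder and $g$ copies of $D(\nu(z))$ for each occurrence of $z$ in some certificate. By Lemma \ref{lemma:pattern}(a,b), $D(n)$ is built by applying one fixed operation $n$ times between fixed initial and final operations. Boundedly many copies can be grown side by side on disjoint sets of ports. So the loops from the proof of Theorem \ref{theorem:lower} show that $L^*$ is a VR language. The same is true of the language $L$ obtained from $L^*$ by flipping by $F$ and erasing the colours.

If $I$ is positive, then $G_I\in L$. If $G_I\in L$ by virtue of a certificate $I'$, then some $k_0$-flip of $G_I$ has at least $g\mu\cdot\mult_{I'}(z)$ components with $a\nu(z)+b$ vertices, for each $z$. As before, $I$ contains $I'$. This proves hardness.

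Finally, by (i) and (ii), $L(\Gamma)$ fails to be flip-tame iff the $k_0$-flips of its members have many large components. These flips are generated by a VR grammar computable from $\Gamma$. The condition is thus decidable by Lemma \ref{lemma:star} and Theorem \ref{theorem:decide}.
\end{proof}

\subsection{Definable Classes}

The two dichotomies apply to classes of unbounded width as well.

\begin{corollary}\label{corollary:CMSO}
Let $\C$ be a CMSO-definable class of hypergraphs. If, for each $t$, its members of tree-width at most $t$ form a tame class, then every HRG is in \LOGCFL{} on $\C$. Otherwise, some HRG is \NP{}-hard on $\C$. The same holds for graphs, with VR grammars, clique-width, flip-tameness and \PT{}, if the defining sentence quantifies only over vertices and their sets.
\end{corollary}
\begin{proof}
Each grammar generates a class of bounded width, and our algorithms never accept an input outside its language. This gives the upper bounds. The members of $\C$ of width at most $t$ form an HR language, respectively a VR language, by the Filtering Theorem \cite{CE12}. This gives the lower bounds.
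\end{proof}

\section{Complexity of Individual Grammars}\label{section:individual}

A wild language may be easy to recognise; the set of all trees is an example. In fact, an HR language can have any complexity within \NP{}.

\begin{theorem}\label{theorem:universal}
Every problem in \NP{} that has both positive and negative instances is equivalent, under polynomial-time many-one reductions, to an HR language.
\end{theorem}

\begin{theorem}\label{theorem:ETH}
There is an HR language that cannot be recognised in time $2^{o(n/\log n)}$ unless the Exponential Time Hypothesis fails.
\end{theorem}

Both proofs use the exact cover problem. For a nonempty word $w$, let $\langle w\rangle$ be the directed path spelling $w$. A \emph{name} is a nonempty word over an alphabet $\Sigma$, and a \emph{list} is a family of sets of names, written out with brackets and commas. The \emph{tag} of a name $z$ is the path $\langle z\rangle$ written in a separate copy of $\Sigma$.

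Let $E_\Sigma$ consist of the following disjoint unions. Take a path $\langle v\,\$\,u\,\$\,h\rangle$, where $u$ is a list and $v,h$ are arbitrary words without $\$$ over a fixed alphabet. Select some sets of $u$, and add one tag for each occurrence of a name in them. This is an HR language. The grammar draws the main path from left to right and decides, on entering each set, whether to select it. In a selected set, a nonterminal with two nodes spells each name on the main path and on a new tag simultaneously. If the tags list a universe without repetitions, then the graph belongs to $E_\Sigma$ iff $u$ contains an exact cover of this universe.

\begin{proof}[Proof of Theorem \ref{theorem:universal}]
Given $A\in\NP$, fix a deterministic one-tape machine running in polynomial time that maps $x$ to a word $1^N\$\,u$. Here $u$ is a list that contains an exact cover of $\{1,11,\dots,1^N\}$ iff $x\in A$. Let $w(x)=1^N\$\,u\,\$\,h$, where $h$ records the computation on $x$ using symbols other than $\$$. The set $W$ of all words $w(x)$ is in \PT{}, and $x$ can be read off $w(x)$. The complement of $W$ is context-free by Hartmanis's argument \cite{Har67}: one guesses an error in the format, in a transition, or in the copy of the output.

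Let $\mathcal G$ consist of the disjoint unions of one path $\langle w\rangle$ and any number of unary tags. Write $N(w)$ for the length of the longest prefix of $w$ in $1^*$. Let $\mathcal J$ consist of the members of $\mathcal G$ for which at least one of the following holds:
\begin{itemize}
\item $w\notin W$;
\item two tags are equal;
\item some tag is longer than $N(w)$;
\item the number of tags differs from $N(w)$.
\end{itemize}
Each condition defines an HR language. For the first one, use the context-free grammar for the complement of $W$. For the others, generate the two quantities being compared simultaneously, and generate the rest freely. Hence $L_A=\mathcal J\cup E_{\{1\}}$ is an HR language contained in $\mathcal G$.

Both $\mathcal G$ and $\mathcal J$ are in \PT{}. The members of $\mathcal G\setminus\mathcal J$ are exactly the graphs $G(x)$ consisting of $\langle w(x)\rangle$ and tags of lengths $1,\dots,N(w(x))$. Moreover, $G(x)\in L_A$ iff $x\in A$. Thus $x\mapsto G(x)$ reduces $A$ to $L_A$. The converse reduction maps $G(x)$ to $x$, members of $\mathcal J$ to a fixed positive instance, and all other inputs to a fixed negative one.
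\end{proof}

\begin{corollary}
Suppose that $\PT\ne\NP$. Then some HR language is neither in \PT{} nor \NP{}-complete, and it is undecidable whether a given HRG generates a language in \PT{}.
\end{corollary}
\begin{proof}
The first claim follows from Ladner's theorem \cite{Lad75}. For the second one, given a Turing machine $M$, let $A$ be the set of satisfiable formulas $\varphi$ such that $M$ halts on the empty input within $|\varphi|$ steps. A grammar for $L_A$ is computable from $M$. If $M$ halts, then $L_A$ is \NP{}-complete. Otherwise, $L_A=\mathcal J\in\PT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:ETH}]
The standard reduction turns a 3-CNF formula with $s$ clauses into an exact cover instance whose sets have total cardinality $O(s)$. With binary names, this gives an instance of membership in $E_{\{0,1\}}$ of size $n=O(s\log s)$. An algorithm running in time $2^{o(n/\log n)}$ would decide satisfiability in time $2^{o(s)}$. This contradicts the hypothesis by the sparsification lemma \cite{IPZ01}.
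\end{proof}

\section{Discussion and Conclusion}\label{section:conclusion}

For context-free and CMSO-definable classes of inputs, there is a single obstacle to polynomial parsing: many large parts that a grammar may visit in any order. Small parts are harmless in any number, and so is high density. Consequently, assuming $\PT\ne\NP$, no weaker condition on such classes can guarantee polynomial parsing for all grammars. On wild classes, one has to restrict the grammars, as is done in \cite{BDES21,Dre93,DHM19,Vog91}. Section \ref{section:individual} shows that, under the same assumption, no decidable restriction captures exactly the tractable HRGs.

Several questions remain. Our results for VR grammars are proved for undirected graphs, and we have not determined the exact complexity of deciding flip-tameness. The degrees of our polynomials depend on the grammar and on the constants of tameness, and we have made no attempt to optimise them. Finally, we do not know whether every unambiguous HRG can be parsed in polynomial time.

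\end{document}
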